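# The Heinzner–Zöller structure theorem without the slice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinzner and Zöller proved a local structure theorem for real reductive group actions on submanifolds of Kähler manifolds, along the fibre over an extreme point of the convex hull of the momentum image. Their proof rests on the slice theorem of Heinzner and Schwarz. We give a short direct proof. Its only analytic tools are averaging over a compact group, the inverse function theorem and uniqueness of integral curves.

## 1. The theorem

### Setting

Let $U$ be a compact Lie group whose complexification $U^{\mathbb C}$ acts holomorphically on a Kähler manifold $Z$. Assume that $U$ acts by isometries and has an equivariant momentum map $\mu\colon Z\to i\mathfrak u$. Thus, for a fixed invariant inner product on $i\mathfrak u$, the gradient of $\langle\mu,\alpha\rangle$ is the vector field $\alpha_Z$ generated by $\alpha\in i\mathfrak u$.

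Let $G\subset U^{\mathbb C}$ be a closed *compatible* subgroup. This means $G=K\exp\mathfrak p$, where $K=G\cap U$ and $\mathfrak p=\mathfrak g\cap i\mathfrak u$. Let $\theta$ be the Cartan involution of $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $X\subset Z$ be a $G$-stable embedded smooth submanifold, and let $\mu_{\mathfrak p}\colon X\to\mathfrak p$ be the orthogonal projection of $\mu|_X$. This map is $K$-equivariant, and the functions $\mu^\alpha=\langle\mu_{\mathfrak p},\alpha\rangle$ on $X$ satisfy
$$\operatorname{grad}\mu^\alpha=\alpha_X\qquad(\alpha\in\mathfrak p).$$

We write $G^\beta,K^\beta,\mathfrak p^\beta$ for centralizers of $\beta$, and use a subscript $x$ for stabilizers of a point $x$. Fix $\beta\in\mathfrak p$ and put
$$a_t=\exp t\beta,\qquad L=G^\beta,\qquad R=\{g\in G:\lim_{t\to+\infty}a_tga_{-t}=e\}.$$
We use the standard description of the parabolic subgroup $Q=R\rtimes L$:

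- $L=K^\beta\exp\mathfrak p^\beta$.
- $\mathfrak g=\mathfrak r\oplus\mathfrak l\oplus\theta\mathfrak r$, where the summands are the sums of the negative, zero and positive eigenspaces of $\operatorname{ad}\beta$.
- $\exp\colon\mathfrak r\to R$ is a diffeomorphism.

Our hypothesis is the following.

> **(E)** The function $\mu^\beta$ attains its maximum on $X$. On the set $M$ of maximum points, $\mu_{\mathfrak p}$ takes a single value $\sigma$. Moreover $K^\sigma\subset K^\beta$.

If $X$ is compact, the face of $\operatorname{conv}\mu_{\mathfrak p}(X)$ exposed by $\beta$ is $\operatorname{conv}\mu_{\mathfrak p}(M)$. In that case (E) says exactly that $\sigma$ is an extreme point and that $\beta$ is a $K^\sigma$-fixed vector exposing it. This is the hypothesis $\beta\in C_\sigma^{K^\sigma}$ of [HZ].

Let $X^-$ be the set of $y\in X$ for which
$$p(y)=\lim_{t\to+\infty}a_ty$$
exists and lies in $M$. Let $I$ be the subgroup of $L$ that fixes $M$ pointwise. In [HZ], the objects $M,X^-,p,I,R,Q$ are called $X^\beta_{\max},X^{\beta_-}_{\max},p^{\beta_-},I^\beta,R^{\beta_-},G^{\beta_-}$.

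**Theorem.** *Assume* (E).

**(a)** *The group $I$ is a closed normal compatible subgroup of $L$ containing $\exp\mathbb R\beta$, and $L/I$ is compact.*

**(b)** *The set $M$ is a submanifold, possibly with components of different dimensions, and $X^-$ is open in $X$. For every $x\in M$ there are an $L_x$-stable open neighbourhood $V$ of $x$ in $M$, a representation $F$ of $L_x$ on which all weights of $\beta$ are strictly negative, and a diffeomorphism*
$$\Phi\colon R\times F\times V\longrightarrow p^{-1}(V)\qquad\text{with}\qquad p(\Phi(r,v,y))=y.$$
*The map $\Phi$ is equivariant for $R\rtimes L_x$, which acts on the source by*
$$(r'l)\cdot(r,v,y)=(r'\,lrl^{-1},\,lv,\,ly).$$
*In particular, it is equivariant for the subgroup $R\rtimes I$, which acts trivially on $V$.*

**(c)** *If $G$ is a complex subgroup and $X$ is a complex submanifold, then $M$ and $F$ are complex and $\Phi$ is biholomorphic. If moreover $G$ is connected, then $I=L$, and $\Phi$ is a $Q$-equivariant biholomorphism $(Q\times^LF)\times V\to p^{-1}(V)$.*

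Parts (a) and (b) contain the main theorem of [HZ], which is the first theorem of its introduction. Part (c) is the complex version stated there.

## 2. Previous work and what is new

The algebraic local structure theorem is due to Brion, Luna and Vust [BLV]. See also Knop [Kn] and, for real algebraic actions, Knop, Krötz and Schlichtkrull [KKS]. In the present setting the theorem is due to Heinzner and Zöller [HZ], and I know of no other proof. Numbering and comparisons below refer to the arXiv version of their paper.

Their proof applies the Heinzner–Schwarz slice theorem ([HS, 14.10, 14.21], see also [HSS, Theorem 3.1]) first to $\exp\mathbb R\beta$ and then to $I$. A further local-to-global argument splits off $R$.

The slice theorem is a substantial input even at a fixed point of a complex group. That case is a theorem of Koras [Ko], reproved by Lerman and Sjamaar [LS]. The difficulty is to extend a local linearization to an invariant neighbourhood, because orbits of a noncompact group might leave the chart and return. In [LS] this is overcome by deforming the Kähler metric and proving that small balls are orbitally convex. The real case in [HS] is a further extension.

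What is new here is the proof, which has three simplifications.

1. **No slice theorem or orbit convexity is needed.** We extend a chart along the single central subgroup $a_t$, for which balls are forward invariant. Equivariance under the other noncompact directions is a differential identity, and it survives this extension.
2. **The real case needs no separate theory.** One orthogonal projection passes from $Z$ to $X$.
3. **There is only one local-to-global step.** We build $R$ into the chart before extending it. The global map is then an increasing union of open embeddings, so it is automatically an open embedding.

As by-products, $X$ need not be compact, and $\Phi$ is equivariant for the whole stabilizer $L_x\supset I$.

The individual devices are known. Averaging a chart goes back to H. Cartan and Bochner [Bo]. Together with the passage from $\mathfrak u$ to $i\mathfrak u$ by holomorphy, it is the elementary first step of [LS]. Extension along a contracting flow is classical, and is familiar from $\mathbb C^*$-actions [CS]. A contraction argument also ends the proof in [HZ]. Step 1 and the injectivity argument in Step 2 below follow [HZ, Proposition 4.2]. All of these arguments are given in full, and no theorem from the cited papers is used.

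## 3. Proof

### Step 1. The stabilizer

Let $y\in M$ and $\alpha\in\mathfrak p^\beta$, and put $c(s)=\exp(s\alpha)y$. Since $\beta_X(y)=0$ and $[\alpha,\beta]=0$, the curve $c$ consists of zeros of $\beta_X=\operatorname{grad}\mu^\beta$. Hence $\mu^\beta$ is constant along $c$. So $c$ lies in $M$, and $\mu_{\mathfrak p}\circ c\equiv\sigma$. Therefore
$$0=\frac{d}{ds}\Big|_{s=0}\mu^\alpha(c(s))=\|\alpha_X(y)\|^2.$$
Thus $\exp\mathfrak p^\beta$ fixes $M$ pointwise.

The group $K^\beta$ preserves $\mu^\beta$, so $L=K^\beta\exp\mathfrak p^\beta$ acts on $M$. The kernel $I$ of this action is closed and normal, and equals $(I\cap K)\exp\mathfrak p^\beta$. The quotient $L/I$ is the image of the compact group $K^\beta$. This proves (a).

Now fix $x\in M$ and put $H=L_x$. Equivariance of $\mu_{\mathfrak p}$ and (E) give $K_x\subset K^\sigma\subset K^\beta$. Hence
$$H=K_x\exp\mathfrak p^\beta.$$
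The elements $a_t$ are central in $H$.

### Step 2. The tangent space

For $\alpha\in\mathfrak p^\beta$, the field $(i\alpha)_Z=J\alpha_Z$ vanishes at $x$, where $J$ is the complex structure. Thus
$$i\mathfrak p^\beta\subset\mathfrak u_x.\tag{1}$$
In the isotropy representation on $T_xZ$, the element $i\alpha$ therefore acts by a skew-Hermitian operator, and $\alpha$ by a Hermitian one. The group $K_x$ acts unitarily. Consequently, for the Riemannian inner product, the orthogonal complement of an $H$-stable real subspace is $H$-stable.

On the $H$-stable subspace $T=T_xX$, the element $\beta$ acts as the Hessian of $\mu^\beta$ at a maximum, so its eigenvalues are $\le0$. Write $T=T_-\oplus T_0$, where $T_-$ is the sum of the negative eigenspaces and $T_0$ is the kernel. Both are $H$-stable.

The map $j\colon\mathfrak g\to T$, $j(\xi)=\xi_X(x)$, is $H$-equivariant, so it respects the eigenvalues of $\beta$. Hence $j(\mathfrak r)\subset T_-$ and $j(\theta\mathfrak r)=0$. If $\xi\in\mathfrak r$ and $j(\xi)=0$, then $\xi+\theta\xi\in\mathfrak k_x\subset\mathfrak l$. This forces $\xi=0$, because the sum $\mathfrak r\oplus\mathfrak l\oplus\theta\mathfrak r$ is direct.

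We may thus identify $\mathfrak r$ with $j(\mathfrak r)$. Let $F$ be its orthogonal complement in $T_-$. We obtain an orthogonal decomposition of $H$-modules
$$T=\mathfrak r\oplus F\oplus T_0,$$
and we write elements of $T$ as $(\xi,v,u)$.

### Step 3. A chart adapted to $R$

Let $Y,Y'$ be $H$-manifolds, and let $D\subset Y$ be open and $K_x$-stable. Call a smooth map $f\colon D\to Y'$ *locally equivariant* if it commutes with $K_x$ and
$$df_y(\alpha_Y(y))=\alpha_{Y'}(f(y))\qquad(y\in D,\ \alpha\in\mathfrak p^\beta).$$
Equivariant maps have this property, and it passes to products, composites and inverses. By uniqueness of integral curves, it implies that for $\alpha\in\mathfrak p^\beta$
$$f(\exp(\alpha)y)=\exp(\alpha)f(y)\quad\text{whenever }\exp(s\alpha)y\in D\text{ for all }s\in[0,1].\tag{2}$$
In particular, if $D$ is $H$-stable, then $f$ is $H$-equivariant.

Choose a holomorphic chart $\varphi_0$ of $Z$ at $x$, with values in $T_xZ$, such that $\varphi_0(x)=0$ and $d_x\varphi_0=\mathrm{id}$. Metric balls about $x$ are stable under the compact group $U_x$. On a small such ball, use normalized Haar measure to define
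$$\varphi(z)=\int_{U_x}k^{-1}\cdot\varphi_0(kz)\,dk.$$
This map is holomorphic and $U_x$-equivariant, with $\varphi(x)=0$ and $d_x\varphi=\mathrm{id}$. By (1), its differential carries $(i\alpha)_Z$ to the linear vector field of $i\alpha$, for every $\alpha\in\mathfrak p^\beta$. Since the differential is complex linear, the same holds with $\alpha$ in place of $i\alpha$. So $\varphi$ is locally equivariant.

By Step 2, the orthogonal projection $\pi\colon T_xZ\to T$ is $H$-equivariant. Hence $\pi\circ\varphi|_X$ is locally equivariant, and its differential at $x$ is the identity. After shrinking the metric ball, it is a diffeomorphism onto an open neighbourhood of $0$ in $T$. Let $\chi$ be its inverse, and define, near $0\in T$,
$$\psi(\xi,v,u)=\exp(\xi)\cdot\chi(0,v,u).$$
The map $\mathfrak r\times X\to X$, $(\xi,y)\mapsto\exp(\xi)y$, is $H$-equivariant, so $\psi$ is locally equivariant. Also $\psi(0)=x$ and $d_0\psi=\mathrm{id}$.

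On a small open ball $B\subset T$ about $0$, we therefore have a locally equivariant open embedding $\psi\colon B\to X$ satisfying
$$\psi(\xi,v,u)=\exp(\xi)\cdot\psi(0,v,u).\tag{3}$$

Put $B_0=B\cap T_0$ and $V=\psi(B_0)$. By local equivariance, $V$ is the zero set of $\beta_X$ in $\psi(B)$, so it contains $M\cap\psi(B)$. It is a connected manifold of critical points of $\mu^\beta$ through $x$, so it lies in $M$. Hence
$$V=M\cap\psi(B),$$
which shows that $M$ is a submanifold and that $V$ is open in it.

By Step 1, the fields $\alpha_X$ with $\alpha\in\mathfrak p^\beta$ vanish on $V$. The corresponding linear fields therefore vanish on $B_0$. Since $K_x$ preserves $B_0$, it follows that $B_0$ is $H$-stable.

### Step 4. Extension along the flow

For $t\ge0$ we have $a_tB\subset B$, because $\beta$ acts on $T$ by a symmetric operator with eigenvalues $\le 0$. By (2), $\psi\circ a_t=a_t\circ\psi$ on $B$. Therefore the maps
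$$\psi_t=a_{-t}\circ\psi\circ a_t\colon\ a_{-t}B\longrightarrow X\qquad(t\ge0)$$
have increasing domains and extend one another. Since $a_t$ contracts $T_-$ to $0$ and fixes $T_0$, the union of these domains is the $H$-stable set
$$\Omega=\mathfrak r\times F\times B_0.$$

Each $\psi_t$ is an open embedding. It is locally equivariant because $a_t$ is central in $H$. It satisfies (3) because $a_{-t}\exp(\operatorname{Ad}(a_t)\xi)=\exp(\xi)a_{-t}$. The union
$$\Psi=\bigcup_{t\ge0}\psi_t\colon\ \Omega\longrightarrow X$$
inherits these three properties. As $\Omega$ is $H$-stable, $\Psi$ is $H$-equivariant.

In particular,
$$\lim_{t\to+\infty}a_t\Psi(\xi,v,u)=\psi(0,0,u),\tag{4}$$
so $\Psi(\Omega)\subset p^{-1}(V)$. Conversely, if $p(y)\in V$, then $a_ty$ lies in the open set $\psi(B)$ for large $t$, so $y$ lies in the image of $\psi_t$. Thus $\Psi(\Omega)=p^{-1}(V)$. As $x$ varies, these open sets cover $X^-$, so $X^-$ is open.

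Define the diffeomorphism $\Phi\colon R\times F\times V\to p^{-1}(V)$ by
$$\Phi\big(\exp\xi,\ v,\ \psi(0,0,u)\big)=\Psi(\xi,v,u).$$
It is $H$-equivariant because $\Psi$ is. Identity (3) for $\Psi$ gives $\Phi(r,v,y)=r\,\Phi(e,v,y)$, so it is $R$-equivariant. Finally, (4) gives $p(\Phi(r,v,y))=y$. This proves (b).

### The complex case

If $G$ and $X$ are complex, then $T,\mathfrak r,F,T_0$ are complex subspaces of $T_xZ$, and $j$ and $\pi$ are complex linear. The maps $\chi,\psi,\Psi,\Phi$ are then holomorphic by construction.

Moreover $\mathfrak l=\mathfrak p^\beta\oplus i\mathfrak p^\beta$, so by Step 1 the identity component of $L$ fixes $M$ pointwise. If $G$ is connected, then $K^\beta$ is the centralizer of the torus $\overline{\exp i\mathbb R\beta}$ in the compact connected group $K$, and is therefore connected. Hence $L$ is connected and $I=L$. The $Q$-equivariant identification $R\times F\cong Q\times^LF$, $(r,v)\mapsto[r,v]$, completes the proof of (c). ∎

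## 4. The quotient by $R$

The application to quotients in [HZ] follows as it does there.

**Corollary.** *Assume* (E). *Then $R$ acts freely and properly on $X^-$. The quotient $X^-/R$ is an $L$-manifold, and $p$ induces an $I$-invariant map $X^-/R\to M$ which over each $V$ is the projection $F\times V\to V$. If $G$ and $X$ are complex, these manifolds, maps and actions are holomorphic.*

*Proof.* By the theorem, $p$ is continuous and $R$-invariant, and $R$ acts on $p^{-1}(V)\cong R\times F\times V$ by left translation on the first factor. So the action is free.

Suppose that $y_n\to y$ and $r_ny_n\to y'$ in $X^-$, with $r_n\in R$. Then $p(y)=p(y')$, so both limits and the tails of both sequences lie in one set $p^{-1}(V)$. Comparing first coordinates shows that $r_n$ converges. So the action is proper.

The maps $\Phi$ give the stated local descriptions of the quotient. The group $L$ acts on the quotient because it preserves $X^-$ and normalizes $R$. ∎
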